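\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\M}{\mathrm{M}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\begin{document}

\title[Stable rank of diagonal AH algebras]{A short proof that simple diagonal
AH algebras have stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46L05; secondary 46L35.}
\keywords{AH algebras, diagonal maps, stable rank}

\begin{abstract}
Elliott, Ho, and Toms characterised simplicity for unital AH algebras with
diagonal connecting maps, and deduced that the simple ones have stable rank one.
We give short, independent proofs of both theorems. The first comes from a
single reflection, given by a formula. The second comes from a constant cyclic
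shift, applied once the diagonal blocks have been ordered so that their product
is zero. The base spaces may be arbitrary compact Hausdorff spaces.
\end{abstract}

\maketitle

\section{Introduction}

Continuous maps $\la_1,\ldots,\la_m:Y\to X$ between compact Hausdorff spaces
determine a $*$-homomorphism
\[
\M_n(\Co(X))\to \M_{mn}(\Co(Y)),\qquad
f\mapsto \diag(f\circ\la_1,\ldots,f\circ\la_m).
\]
Such a homomorphism is said to be {\it diagonal}, with {\it eigenvalue maps}
$\la_1,\ldots,\la_m$. Inductive limits built from direct sums of these
homomorphisms are the {\it diagonal AH algebras}. The examples of Goodearl
(\cite{Go}) and the first examples of Villadsen (\cite{V1}) are of this kind.

Elliott, Ho, and Toms proved two theorems about unital diagonal AH algebras.
The first says that simplicity is equivalent to their property $\mathcal{P}$,
which asks that point evaluations split off approximately from the connecting
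maps (\cite[Theorem 3.4]{EHT}). The second says that simplicity implies stable
rank one, whatever the dimensions of the base spaces (\cite[Theorem 4.1]{EHT}).
They deduce the second from the first. Most of their work goes into a recursive
construction of a unitary from specially chosen paths between permutation
matrices.

We prove both theorems without that construction. For property $\mathcal{P}$
(Theorem \ref{main}), the unitary can be taken to be one Householder
reflection. For stable rank one (Theorem \ref{stable}), neither property
$\mathcal{P}$ nor any non-constant unitary is needed. A block diagonal matrix
whose blocks have product zero is a limit of invertibles, and two applications
of simplicity reduce the problem to such matrices. The reader interested only
in stable rank can skip Section 3. The proofs use only textbook facts; the
references are for credit and context.

\section{Preliminaries}

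\subsection{Basic notation}
Throughout, $A$ is the limit of a sequence $(A_i,\phi_i)$ with unital
connecting maps, where
\[
A_i=\bigoplus_t A_{i,t},\qquad A_{i,t}=\M_{n_{i,t}}(\Co(X_{i,t})),
\]
the sums are finite, and the $X_{i,t}$ are nonempty compact Hausdorff spaces.
Elements of $A_i$ are regarded as matrix-valued functions on
$X_i=\bigsqcup_t X_{i,t}$. Each closed ideal of $A_i$ consists of the functions
vanishing on some closed subset of $X_i$. We write $\phi_{i,j}:A_i\to A_j$ for
the composite connecting maps, and $\phi_{i,j}^{t,l}:A_{i,t}\to A_{j,l}$ for
their partial maps.

\subsection{AH systems with diagonal maps}

\begin{defn}
The map $\phi_{i,j}$ is {\it diagonal} if for each $l$ there are a constant
unitary $w\in\M_{n_{j,l}}$ and continuous {\it eigenvalue maps}
$\la_1,\ldots,\la_N:X_{j,l}\to X_i$, each with range in a single $X_{i,t}$,
such that
\begin{equation}\label{diagonal}
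\phi_{i,j}(f)(y)=w\,\diag\bigl(f(\la_1(y)),\ldots,f(\la_N(y))\bigr)\,w^*,
\qquad f\in A_i,\ y\in X_{j,l}.
\end{equation}
If every $\phi_i=\phi_{i,i+1}$ is diagonal, then $A$ is a {\it unital diagonal
AH algebra}.
\end{defn}

This covers the systems of \cite{EHT}, where the spaces are also taken to be
connected and metrisable. From now on every $\phi_i$ is diagonal, and
eigenvalue maps are counted with multiplicity.

Substituting (\ref{diagonal}) into itself shows that every $\phi_{i,k}$ is
diagonal. For $i<j<k$, its eigenvalue maps are the composites $\la\circ\mu$,
one for each composable pair of eigenvalue maps $\la$ of $\phi_{i,j}$ and $\mu$
of $\phi_{j,k}$.

The order of the eigenvalue maps is at our disposal, since a permutation of the
blocks can be absorbed into $w$. Let $\la_1,\ldots,\la_m$ be those that map
$X_{j,l}$ into $X_{i,t}$, {\it listed in any order}; we call them the
eigenvalue maps of $\phi_{i,j}^{t,l}$. Up to conjugation by a constant unitary,
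\begin{equation}\label{partial}
\phi_{i,j}^{t,l}(f)=\diag(f\circ\la_1,\ldots,f\circ\la_m)\oplus 0,
\qquad f\in A_{i,t}.
\end{equation}

As in \cite{EHT}, we may take the $\phi_i$ to be injective. Indeed, the kernel
$I_i$ of $A_i\to A$ consists of the functions vanishing on a closed set
$F_i\subseteq X_i$. Since $\phi_i(I_i)\subseteq I_{i+1}$, formula
(\ref{diagonal}) shows that the eigenvalue maps of $\phi_i$ send points of
$F_{i+1}$ into $F_i$. Restricting to the $F_i$, and discarding zero summands,
therefore gives an injective diagonal system $(A_i/I_i)$ with limit $A$. We
make injectivity a standing assumption, and regard each $A_i$ as a subalgebra
of $A$.

\begin{defn}[{\cite[Definition 2.2]{EHT}}]
The system $(A_i,\phi_i)$ has {\it property $\mathcal{P}$} if, given
$f\in A_{i,t}$, $x\in X_{i,t}$, and $\e>0$, there is $j\geq i$ such that for
every $l$ one has
\[
\bigl\| u_l\,\phi_{i,j}^{t,l}(f)\,u_l^*-\diag(f(x),b_l)\bigr\|<\e
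\]
for some unitary $u_l\in A_{j,l}$ and some square matrix $b_l$ over
$\Co(X_{j,l})$, possibly of size zero.
\end{defn}

\subsection{A consequence of simplicity}
Simplicity enters only through the following part of a criterion of
D\u{a}d\u{a}rlat, Nagy, N\'emethi, and Pasnicu (\cite[Proposition 2.1]{DNNP}).

\begin{lemma}\label{cover}
Let $A$ be simple, and let $U\subseteq X_i$ be open and nonempty. For all
sufficiently large $j$, each point of $X_j$ is sent into $U$ by some eigenvalue
map of $\phi_{i,j}$.
\end{lemma}

\begin{proof}
Take a nonzero $f\in A_i$ that vanishes off $U$. As $A$ is simple and
$\bigcup_j A_j$ is dense, there are $j_0>i$ and finitely many
$b_r,c_r\in A_{j_0}$ with $\|1-\sum_r b_rfc_r\|<1$. Hence
$\phi_{i,j}(f)(y)\neq0$ for all $j\geq j_0$ and $y\in X_j$. Now use
(\ref{diagonal}).
\end{proof}

\subsection{An application of Urysohn's Lemma}

\begin{lemma}\label{flat}
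Let $X$ be compact Hausdorff, $f\in\M_n(\Co(X))$, $x\in X$, and $\e>0$. There is
$g\in\M_n(\Co(X))$ with $\|f-g\|<\e$ which equals $f(x)$ on an open
neighbourhood of $x$.
\end{lemma}

\begin{proof}
Put $g=(1-h)f+hf(x)$, where $h:X\to[0,1]$ is continuous, equals $1$ near $x$,
and vanishes at every $x'$ with $\|f(x')-f(x)\|\geq\e/2$.
\end{proof}

\section{The Main Theorem}

Here we show that simplicity is equivalent to property $\mathcal{P}$. The two
lemmas above lead to a block diagonal function in which, near each point, some
block equals $f(x)$. The difficulty is that this block varies with the point.
We use a partition of unity to combine all the available blocks into one unit
vector. Its coordinates are nonnegative, so it is never opposite to the first
basis vector. The classical reflection exchanging the two (\cite{H}) is
therefore defined and continuous everywhere. This replaces
\cite[Theorem 3.1]{EHT} and the lemmas that support it.

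\begin{prop}\label{reflect}
Let $V_1,\ldots,V_m$ be an open cover of a compact Hausdorff space $Y$, let
$c\in\M_n$, and let $g_1,\ldots,g_m\in\M_n(\Co(Y))$ satisfy $g_r=c$ on $V_r$.
Then there are a unitary $u\in\M_{mn}(\Co(Y))$ and $b\in\M_{(m-1)n}(\Co(Y))$
with
\[
u\,\diag(g_1,\ldots,g_m)\,u^*=\diag(c,b).
\]
\end{prop}

\begin{proof}
Let $h_1,\ldots,h_m$ be a partition of unity with $h_r=0$ off $V_r$. The column
$\xi$ with entries $\xi_r=\sqrt{h_r}$ is a continuous function from $Y$ to the
unit sphere of $\mathbb{C}^m$. With $e$ the first standard basis vector of
$\mathbb{C}^m$, put
\[
w=\frac{(\xi+e)(\xi+e)^*}{1+\xi_1}-1_m\in\M_m(\Co(Y)),\qquad u=w\otimes 1_n .
\]
Since $\|\xi+e\|^2=2(1+\xi_1)$ at each point, $(w+1_m)/2$ is a projection, and
so $w$ is a self-adjoint unitary. Since $(\xi+e)^*e=1+\xi_1$, we have $we=\xi$,
and hence $w\xi=e$.

Write $d=\diag(g_1,\ldots,g_m)$, acting pointwise on
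$\mathbb{C}^m\otimes\mathbb{C}^n$. We have $\xi_rg_r=\xi_rc$ for every $r$, so
\[
d(\xi\otimes v)=\xi\otimes cv,\qquad d^*(\xi\otimes v)=\xi\otimes c^*v,
\qquad v\in\mathbb{C}^n.
\]
Thus $udu^*$ sends $e\otimes v$ to $e\otimes cv$, and its adjoint sends
$e\otimes v$ to $e\otimes c^*v$. This says that $udu^*=\diag(c,b)$ for some $b$.
\end{proof}

\begin{thrm}[{\cite[Theorem 3.4]{EHT}}]\label{main}
The limit $A$ of a unital injective diagonal system $(A_i,\phi_i)$ is simple if
and only if the system has property $\mathcal{P}$.
\end{thrm}

\begin{proof}
Let $A$ be simple, and let $f\in A_{i,t}$, $x\in X_{i,t}$, and $\e>0$ be given.
By Lemma \ref{flat} there is $g\in A_{i,t}$ with $\|f-g\|<\e$ and $g=f(x)$ on an
open neighbourhood $U\subseteq X_{i,t}$ of $x$. Choose $j$ for $U$ by Lemma
\ref{cover}. Fix $l$, and let $\la_1,\ldots,\la_m$ be the eigenvalue maps of
$\phi_{i,j}^{t,l}$. The open sets $\la_r^{-1}(U)$ cover $X_{j,l}$, and
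$g\circ\la_r=f(x)$ on $\la_r^{-1}(U)$. By (\ref{partial}) and Proposition
\ref{reflect}, some unitary $u_l\in A_{j,l}$ conjugates $\phi_{i,j}^{t,l}(g)$
to the form $\diag(f(x),b_l)$. Since $\|f-g\|<\e$, property $\mathcal{P}$
follows.

Conversely, assume property $\mathcal{P}$, and let $I$ be a nonzero closed
ideal of $A$. Then $I\cap A_i\neq0$ for some $i$, as otherwise $A\to A/I$ would
be isometric on a dense subalgebra. So there are $f\in I\cap A_{i,t}$ and
$x\in X_{i,t}$ with $f(x)\neq0$, for some $t$. Property $\mathcal{P}$ with
$\e=\|f(x)\|$ gives $j$ such that $\phi_{i,j}(f)$ vanishes nowhere on $X_j$.
Hence $I\cap A_j=A_j$, and $1\in I$.
\end{proof}

\section{Stable Rank}

\begin{thrm}[{\cite[Theorem 4.1]{EHT}}]\label{stable}
Every simple unital diagonal AH algebra has stable rank one; that is, its
invertible elements are dense.
\end{thrm}

For simple unital AH algebras, this conclusion was first obtained under
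restrictions on dimension (\cite{DNNP}, \cite{BDR}), and Villadsen showed that
it can fail in general (\cite{V2}). Theorem \ref{stable} has since been
extended to diagonal ASH algebras by Alboiu and Lutley (\cite{AL}), and Li and
Niu have proved an analogue for crossed products by free minimal
$\mathbb{Z}^d$-actions (\cite{LN}). Those arguments are considerably longer
than that of \cite{EHT}, which is the simplest earlier proof known to us.

Like \cite{EHT}, we follow R\o rdam's strategy (\cite{R}) of reaching a
nilpotent element through small perturbations and multiplication by
invertibles. The reduction to a single summand, and the use of a permutation
matrix in the last step, also come from \cite{EHT}. There, however, the
permutation is applied to a matrix with a large block that vanishes
identically, and property $\mathcal{P}$ is needed to create that block. We ask
only that the {\it product} of the blocks vanish. This condition can be checked
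one point at a time, and it does not matter which blocks are responsible at
which point.

The first lemma is the familiar computation of the powers of a weighted cyclic
shift.

\begin{lemma}\label{shift}
Let $B$ be a unital C$^*$-algebra, and let $b_1,\ldots,b_m\in B$ satisfy
$b_1b_2\cdots b_m=0$. Then $d=\diag(b_1,\ldots,b_m)$ is a limit of invertible
elements of $\M_m(B)$.
\end{lemma}

\begin{proof}
Read indices modulo $m$, and let $s=\sum_{r=1}^m e_{r,r+1}$ be the cyclic shift,
written in the standard matrix units. Then $ds=\sum_r b_re_{r,r+1}$, and
\[
(ds)^{2m}=\sum_{r=1}^m b_rb_{r+1}\cdots b_{r+2m-1}\,e_{r,r}=0,
\]
because each of these products contains the string $b_1b_2\cdots b_m$. Hence
$d+\e s^*=(ds+\e)s^*$ is invertible for every $\e>0$.
\end{proof}

The second lemma supplies the order in which to multiply.

\begin{lemma}\label{runs}
Let $A$ be simple, let $U\subseteq X_{i,t}$ be an infinite open set, and let
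$n\geq1$. There is $k>i$ such that, for each $l$, the eigenvalue maps of
$\phi_{i,k}^{t,l}$ can be arranged in a list with the following property: every
point of $X_{k,l}$ is sent into $U$ by some $n$ consecutive members of the list.
\end{lemma}

\begin{proof}
Being infinite and Hausdorff, $U$ contains $n$ disjoint nonempty open sets.
Choose $j>i$ so that the conclusion of Lemma \ref{cover} holds for all of them,
and fix a point $y$ in some $X_{j,q}$. For each of the $n$ sets, pick an
eigenvalue map of $\phi_{i,j}^{t,q}$ sending $y$ into it. These maps
$\la_1,\ldots,\la_n$ are distinct, and the open set
\[
V=\la_1^{-1}(U)\cap\cdots\cap\la_n^{-1}(U)\subseteq X_{j,q}
\]
contains $y$. Apply Lemma \ref{cover} again, now to $V$, to obtain $k>j$.

Fix $l$. The eigenvalue maps of $\phi_{i,k}^{t,l}$ are composites
$\la\circ\mu$, where $\mu$ is an eigenvalue map of $\phi_{j,k}$ defined on
$X_{k,l}$. List them in groups, one group for each $\mu$. Whenever $\mu$ has
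range in $X_{j,q}$, begin its group with $\la_1\circ\mu,\ldots,\la_n\circ\mu$.
Given $z\in X_{k,l}$, there is $\mu$ with $\mu(z)\in V$. This $\mu$ has range in
$X_{j,q}$, and the first $n$ members of its group send $z$ into $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The union of the $A_i$ is dense in $A$, and the units of the summands of $A_i$
are orthogonal projections with sum $1$. It therefore suffices to consider one
summand $A_{i,t}=\M_n(\Co(X))$, with unit $p$, and to approximate each
$a\in A_{i,t}$ by invertible elements of $pAp$.

Suppose first that every point at which $a$ is singular is isolated in $X$.
These points form a compact discrete set, so there are finitely many. Adding a
small nonzero scalar to $a$ at each of them makes $a$ invertible.

Otherwise, $a(x)$ is singular at some non-isolated point $x$. There is a
nilpotent $N\in\M_n$ of the same rank as $a(x)$, so $a(x)=PNQ$ for some
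invertible $P,Q\in\M_n$. Replacing $a$ by $(PQ)^{-1}a$, which does not affect
the problem, we may assume that $c=a(x)$ is nilpotent. By Lemma \ref{flat}, we
may further assume that $a=c$ on an open neighbourhood $U$ of $x$. As $x$ is
not isolated, $U$ is infinite.

Take $k$ from Lemma \ref{runs}. Fix $l$, and let $\nu_1,\ldots,\nu_m$ be the
resulting list of the eigenvalue maps of $\phi_{i,k}^{t,l}$. Then
\[
(a\circ\nu_1)(a\circ\nu_2)\cdots(a\circ\nu_m)=0
\quad\text{in }\M_n(\Co(X_{k,l})),
\]
because at each point $n$ consecutive factors are equal to $c$, and $c^n=0$. By
(\ref{partial}) and Lemma \ref{shift}, $\phi_{i,k}^{t,l}(a)$ is a limit of
invertible elements of the corner of $A_{k,l}$ determined by
$\phi_{i,k}^{t,l}(p)$. The direct sum of these corners over $l$ is $pA_kp$.
Thus $a$ is a limit of invertible elements of $pA_kp\subseteq pAp$.
\end{proof}

Both proofs use diagonality in the same way: the blocks in (\ref{partial}) are
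identified with one another by globally defined matrix units, in which the
reflection and the shift are written. In the algebras of \cite{V2} the blocks
are twisted by non-isomorphic line bundles, and such matrix units are not
available.

\end{document}
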